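\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\def\R{{\bf R}}
\def\S{\mathbf{S}}
\def\P{\mathcal{P}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{df}[thm]{Definition}

\begin{document}
\title[Generic spherical quadrilaterals]{A short proof of the classification of generic spherical quadrilaterals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of Gabrielov's classification of generic spherical quadrilaterals. Once hemispheres are removed along its sides, such a quadrilateral consists of two triangles, each swept out by the geodesics from one corner, possibly with slit spheres between them. The list of nets is read off from this description. The finitely many open curves formed by the quadrilaterals with given angles, and the limits at their ends, are also obtained.
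\end{abstract}
\maketitle

\section{Introduction}
By a {\sl spherical polygon} we mean an oriented closed disk $P$ with a metric of curvature $1$, whose boundary consists of geodesic {\sl sides} meeting at labeled {\sl corners}. Angles and side lengths are measured in radians and may be arbitrarily large. A corner is {\sl convex} if its angle is less than $\pi$, and {\sl reflex} if its angle is greater than $\pi$. The {\sl developing map} $f:P\to\S$ to the unit sphere $\S\subset\R^3$ is a local isometry away from the corners. We say that a point of $P$ lies {\sl over} its image.

The double of a polygon is a sphere with conic singularities, and this is the main source of interest in polygons; see the survey \cite{E}. Triangles were described by Klein \cite{K}, and quadrilaterals bounded by circular arcs were studied by Sch\"onflies \cite{Sch} and Ihlenburg \cite{I}. For spherical quadrilaterals with an angle in $\pi{\bf Z}$ see \cite{EG0,EGT1,EGT2}, and for those whose angles are odd multiples of $\pi/2$ see \cite{EG}.

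Gabrielov \cite{G} classified the {\sl generic} quadrilaterals, whose sides lie over four great circles with no point common to three of them. His theorem \cite[Theorem 3.1, Corollary 3.7 and Theorem 4.1]{G} says that each of them is built from one of four basic quadrilaterals in three steps: at most two extensions of sides, replacement of a face by a quadrilateral $P_\mu$, and attachment of digons. The proof in \cite{G} reconstructs the preimage of the four circles face by face. It takes twelve lemmas, and uses the classification of triangles and a triangulation theorem from \cite{EG}.

We prove this theorem by following the geodesics that issue from a corner. Lemma \ref{nochord} describes at once the digons, triangles and quadrilaterals that cannot be cut along a geodesic joining two corners. The classification follows in Sections \ref{sec:irr} and \ref{sec:gen} by cutting along such geodesics. No earlier classification result is assumed, and the faces are needed only to translate the answer into the notation of \cite{G}.

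The closest earlier work is that of Tahar \cite{T}. Lemma \ref{nochord} is essentially a special case of his Theorem 3.13, and the idea of sweeping a polygon by geodesics from a corner is found in his Proposition 3.4 and Lemma 3.6. We prove the case that we need in full; genericity makes it short. Cutting a quadrilateral into two triangles with a digon between them was used by Eremenko and Gabrielov \cite{EG}, in a situation where the cut lies over the circle of a side. For a generic quadrilateral a cut between opposite corners never does. Attaching hemispheres and lunes goes back to \cite{K}.

In Section \ref{sec:curves} we recover the other results announced in the abstract of \cite{G}. The quadrilaterals with given angles form finitely many open curves, and we determine what happens at their ends. We do not revisit the tables and examples in \cite{G} concerning chains of such curves, or its list of quadrilaterals that can be built in more than one way.

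\section{Generic polygons and their nets}

Let $Q$ be a quadrilateral with corners $a_0,\dots,a_3$, and let its side $L_j=[a_{j-1},a_j]$ lie over the great circle $C_j$, with indices taken modulo $4$. Then $Q$ is generic exactly when $f(a_i)\in C_j$ holds only for the two ends $a_i$ of $L_j$. This agrees with the following definition.

\begin{df}\normalfont
A polygon with two, three or four corners is {\sl generic} if the images of any two, and of any three, of its corners are linearly independent in $\R^3$. A {\sl chord} is a geodesic that joins two distinct corners and otherwise lies in the interior.
\end{df}

In a generic polygon no side or chord has length in $\pi{\bf Z}$. If there are at least three corners, no angle is in $\pi{\bf Z}$. All chords joining two corners $x$ and $y$ lie over the great circle through $f(x)$ and $f(y)$, so there are finitely many of them. Since $f$ is locally injective, they cross neither themselves nor each other. A chord cuts a generic polygon into two generic polygons.

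\begin{df}\normalfont
The circles $C_j$ of a generic quadrilateral $Q$ define a cell decomposition $\P$ of $\S$, combinatorially a cuboctahedron. Its preimage in $Q$, up to homeomorphisms preserving the orientation and the corners, is the {\sl net} of $Q$. A {\sl loop} is a closed geodesic in the net passing through at most one corner. The quadrilateral is {\sl irreducible} if no chord joins adjacent corners, and {\sl primitive} if in addition it has no loops.
\end{df}

A chord lies over one of the circles $C_j$ exactly when its ends are adjacent. Such chords are the diagonal arcs of \cite{G}, so these definitions agree with those given there. Each circle consists of six edges of $\P$, and any three consecutive ones have total length $\pi$.

\subsection{Hemispheres and slit spheres}\label{sub:slit}
To a side of length $s<2\pi$ one can glue a hemisphere. This replaces the side by the complementary arc, of length $2\pi-s$, and the operation can be repeated. The attached hemispheres form a digon, which we call a {\sl stack}. In the notation of \cite{G}, it has type $D_{15}$ if the side consists of $1$ or $5$ edges, and type $D_{24}$ if it consists of $2$ or $4$.

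Let $[p,q]$ be a chord shorter than $\pi$ joining opposite corners of $Q$. Each $C_j$ contains exactly one of $f(p)$ and $f(q)$, so the chord meets no edges except at its ends. Thus it is a diagonal of a quadrilateral face $G$ of the net. We can cut $Q$ along $[p,q]$ and insert, one after another, $\mu$ copies of $\S$ slit along $f([p,q])$. The two halves of $G$ and these {\sl slit spheres} form the quadrilateral $P_\mu$ of \cite{G}. So the operation replaces $G$ by $P_\mu$.

\subsection{Fans}
Take a point inside a hemisphere, and a path running monotonically along the boundary circle, possibly several times around. Join the point to each point of the path by the shortest arc, regarding arcs that belong to different moments of the path as different. These arcs sweep out a triangle, which we call a {\sl fan}. The point is its {\sl apex}, the path is its {\sl base}, and the other two sides are its {\sl legs}.

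The legs are shorter than $\pi$, and the ends of the base are convex corners. Antipodal points of the boundary circle are seen from the apex in opposite directions. Hence the angle at the apex is less than, equal to, or greater than $n\pi$ according as the length of the base is. A fan with base shorter than $\pi$ is an ordinary convex triangle, and any of its corners can serve as the apex. A fan with base of length $n\pi$ is the triangle $T_n$ of \cite{G}; we take $T_0$ to be empty.

Now take a fan with a reflex apex $p$ and base $[u,m]$, and a point $q$ inside its leg $[p,m]$. Glue to it along $[q,m]$ a fan with apex $q$ whose base $[m,v]$ continues $[u,m]$. We call the resulting quadrilateral $upqv$ a {\sl double fan}. Its corners $p,q$ are reflex, and $u,v$ are convex.

\subsection{Rays from a corner}
A {\sl ray} is a geodesic that leaves a corner into the interior of a polygon $P$, and is stopped as soon as it meets $\partial P$ or attains length $\pi$.

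\begin{lemma}\label{rays}
If no ray from a corner $x$ ends at a corner, then one of the following holds.

{\rm(a)} All rays from $x$ are shorter than $\pi$ and end on the same side $L$, whose circle does not contain $f(x)$.

{\rm(b)} All rays from $x$ have length $\pi$ and end at the same point $x^*$.
\end{lemma}

\begin{proof}
The sides are geodesic, so a ray that reaches a side does so transversally. Hence, for each side $L$, the directions of the rays shorter than $\pi$ that end on $L$ form an open set. If this set is not empty, $f(x)$ is not on the circle of $L$. For each point $x^*$ other than a corner, the directions of the rays of length $\pi$ that end at $x^*$ also form an open set, because all great half-circles from $f(x)$ meet again at $-f(x)$. These disjoint open sets cover the interval of directions at $x$, so only one of them is non-empty.
\end{proof}

The rays define a local isometry into $P$ from the interior of a fan in case (a), and from the interior of a lune (of any angle) in case (b). It extends continuously to the boundary. This gives, for each side $[x,y]$, a {\sl limit ray} that starts along this side and ends on $L$ or at $x^*$. Either the limit ray is contained in $[x,y]$, or it continues past $y$. In the latter case the angle at $y$ is at least $\pi$, since nearby rays sweep out a half-disk centered at $y$.

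If the boundary of a fan of rays is mapped bijectively onto a Jordan curve in $P$, then the region bounded by this curve is isometric to the fan. Indeed, the map is an orientation preserving local isometry of degree one.

\begin{lemma}\label{nochord}
Suppose that a generic polygon $P$ has no chord joining adjacent corners and no chord shorter than $\pi$. Then $P$ is a hemisphere, a fan or a double fan, according as it has two, three or four corners.
\end{lemma}

\begin{proof}
No ray ends at a corner, so Lemma \ref{rays} applies at every corner.

We first show that {\sl {\rm(a)} holds at every reflex corner $x$.} Suppose that (b) holds. The rays fill an angle greater than $\pi$ at $x^*$, so $x^*$ is an interior point. The limit ray along a side $[x,y]$ therefore continues past $y$. Follow the ray making the angle $\pi$ with $[x,y]$ up to $x^*$, and then follow the limit ray back to $y$. This is a geodesic shorter than $2\pi$ over the circle of $[x,y]$. By genericity it meets no corner between its ends, and it cannot be tangent to a side. So it is a chord joining $x$ to $y$, a contradiction.

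Let $P$ be a digon. Both sides lie over one circle, so the angles are multiples of $\pi$ and (a) is impossible. Thus both angles equal $\pi$. The double of $P$ is then a smooth simply connected closed surface of curvature $1$, that is, a round sphere, and $P$ is a hemisphere.

Let $P$ have at least three corners, and let $p$ be a corner with the largest angle. Then (a) holds at $p$. Otherwise all corners would be convex, both limit rays from $p$ would be contained in sides, and these two sides would have a second common point $p^*$. Let $L$ be the side on which the rays from $p$ end.

If a side $[p,u]$ has its end $u$ on $L$, then {\sl the limit ray along $[p,u]$ is $[p,u]$ itself.} It cannot stop before $u$, because it ends on $L$. It cannot continue past $u$, because only its last point lies over the circle of $L$. For a triangle this applies to both sides at $p$, so $P$ is a fan.

For a quadrilateral, name the consecutive corners $u,p,q,v$ so that $L=[u,v]$. One limit ray from $p$ is $[p,u]$. Since $[p,q]$ is disjoint from $L$, the other continues past $q$ to a point $m\in L$. Thus $q$ is reflex, and so is $p$, and $[q,m]$ is a ray from $q$. Hence (a) holds at $q$ with the same side $L$, and $[q,v]$ is a limit ray as above. The segment $[q,m]$ divides $P$ into a fan with apex $p$ and base $[u,m]$, and a fan with apex $q$ and base $[m,v]$.
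\end{proof}

Cutting a digon along all its chords, we obtain the following.

\begin{cor}\label{digon}
Every generic digon is a stack of hemispheres. \qed
\end{cor}

\section{Classification of primitive and irreducible quadrilaterals}\label{sec:irr}

\subsection{Basic quadrilaterals and extensions}
A generic quadrilateral is {\sl basic} if it consists of two convex triangles with a common side $[p,q]$, called its {\sl diagonal}. Let $G$ be the face of the net containing the diagonal. The two sides at $p$ lie over different circles and leave $p$ on different sides of the diagonal. So they follow either the two edges of $G$, and $p$ is convex, or the two opposite directions, and $p$ is reflex. The same holds at $q$. This gives the four basic quadrilaterals of \cite{G}:
\begin{itemize}
\item $P_0=G$, if $p$ and $q$ are convex;
\item $X'_{00}$ and $\bar X'_{00}$, if just one of them is reflex; here $G$ is enlarged by the two triangular faces at that corner;
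\item $Z'_{00}$, if both are reflex; here $G$ is enlarged by four triangular and two quadrilateral faces.
\end{itemize}

Let $y$ be a convex corner of a generic quadrilateral, lying on a side $L$ and on a side $[x,y]$ shorter than $\pi$. An {\sl extension} of $L$ at $y$ consists in gluing along $[x,y]$ a fan $T_n$ with apex $x$ whose base continues $L$. The images of the corners change at most by sign, so the result is generic.

\begin{thm}\label{main}
The irreducible generic quadrilaterals are exactly the following.

{\rm(A)} The quadrilaterals obtained from a basic one with diagonal $[p,q]$ by making at most one extension at each of the two other corners, and inserting $\mu\ge0$ slit spheres along $[p,q]$.

{\rm(B)} The generic double fans. Each of them is obtained from $P_0$, $X'_{00}$ or $\bar X'_{00}$ by extending one side at one or both of its ends.

All of them are primitive, except those in {\rm(A)} with $\mu>0$.
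\end{thm}

The types of primitive quadrilaterals listed in \cite{G}, each taken together with its symmetric variants, correspond to the following choices.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|c|c|c}
 & $P_0$ & $X'_{00}$, $\bar X'_{00}$ & $Z'_{00}$\\ \hline
(A), extensions with one apex & $X$ & $X'$ or $Z$ & $Z'$\\
(A), extensions with two apexes & $U$ & $V$ & $W$\\
(B) & $R$ & $S$ &
\end{tabular}
\end{center}
Here $X'$ occurs when the apex is the reflex corner of the basic quadrilateral, and $Z$ when it is the opposite corner.

\begin{proof}[Proof of Theorem \ref{main}]
Let $Q$ be irreducible.

{\sl Suppose that $Q$ has a chord shorter than $\pi$.} It joins opposite corners $p$ and $q$. Cut $Q$ along all chords from $p$ to $q$. We get two triangles, with some number of digons between them, and none of the pieces has a chord. By Lemma \ref{nochord}, the triangles are fans and the digons are hemispheres.

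Let $pqr$ be one of the triangles. We claim that its side $[p,q]$ is shorter than $\pi$. Otherwise this side is the base of the fan. It is not the only chord from $p$ to $q$, so a hemisphere is attached to it. Follow the ray from $r$ to the point of the base at distance $\pi$ from $p$, and continue straight across the hemisphere. We arrive at the antipodal point of its boundary, which is $p$. This chord from $r$ to $p$ contradicts irreducibility.

The two sides of a hemisphere have total length $2\pi$, so successive chords from $p$ to $q$ are alternately shorter and longer than $\pi$. The first and the last are shorter. Hence the hemispheres pair up into $\mu\ge0$ slit spheres.

Each of the two triangles is a fan with leg $[p,q]$: if $[p,q]$ is its base, the triangle is convex and we take $p$ as the apex instead. Write the length of its base as $s+n\pi$ with $0<s<\pi$. The fan then splits into a convex triangle adjacent to $[p,q]$ and a fan $T_n$. The two convex triangles form a basic quadrilateral, so $Q$ is as in (A).

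{\sl Suppose that $Q$ has no chord shorter than $\pi$.} By Lemma \ref{nochord} it is a double fan $upqv$, with bases $[u,m]$ and $[m,v]$. Since $[u,m]$ is longer than $\pi$, we can choose points $u',v'$ so that $u,u',v',m,v$ follow in this order along the side, and
$$|uu'|=k\pi,\quad 0<|u'v'|<\pi,\quad 0<|v'm|<\pi,\quad |v'v|=l\pi$$
with integers $k\ge0$ and $l\ge1$. The segment $[q,v']$ cuts the convex triangle $pv'm$ into convex triangles $pqv'$ and $qv'm$. The latter completes the fan with apex $q$ to $T_l$. The fan with apex $p$ and base $[u,u']$ is $T_k$. What remains is the basic quadrilateral formed by $pu'v'$ and $pqv'$. The end $v'$ of its diagonal is convex, so it is not $Z'_{00}$. This proves the description in (B).

{\sl Conversely, let $Q$ be as in {\rm(A)} or {\rm(B)}.} By Corollary \ref{digon}, a chord joining adjacent corners would cut off a stack. Both corners would be reflex and would emit rays of length $\pi$. But in (A) every side has a convex end, and in (B) all rays from $p$, one of the two reflex corners, are shorter than $\pi$. So $Q$ is irreducible.

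A slit sphere contains a loop at $p$ over either circle through $f(p)$. If there are no slit spheres, a loop would lie in a double fan or in a single fan, since in (A) it cannot cross the diagonal. Such a piece is mapped into a closed hemisphere, and only one side of it lies over the boundary circle. A loop covers a whole great circle, so it would be contained in that side, which is impossible.
\end{proof}

In view of Section \ref{sub:slit}, this gives Theorem 3.1 and Corollary 3.7 of \cite{G}.

\begin{cor}
At most two extensions suffice to produce any primitive generic quadrilateral from $P_0$, $X'_{00}$, $\bar X'_{00}$ or $Z'_{00}$. Any other irreducible generic quadrilateral arises from a primitive one, not of type $R$, $\bar R$, $S$ or $\bar S$, when a quadrilateral face containing two opposite corners is replaced by $P_\mu$ with $\mu>0$. \qed
\end{cor}

\section{Classification of all generic quadrilaterals}\label{sec:gen}

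\begin{thm}
The generic quadrilaterals are exactly those obtained from the quadrilaterals of Theorem \ref{main} by attaching stacks to some of the sides shorter than $2\pi$. Each stack has type $D_{15}$ or $D_{24}$, as determined by the number of edges in the side.
\end{thm}

\begin{proof}
A chord joining adjacent corners cuts off a stack, by Corollary \ref{digon}. In particular it is shorter than $2\pi$. The rest is a generic quadrilateral whose area is smaller by at least $2\pi$. After finitely many such cuts we reach an irreducible quadrilateral, and the stacks removed between the same two corners form a single stack. Conversely, attaching a stack does not move the images of the corners, so it preserves genericity.
\end{proof}

\section{Curves of quadrilaterals with given angles}\label{sec:curves}

Quadrilaterals are now considered up to isometries preserving the orientation and the labels. The vectors $f(a_j)$ satisfy a single linear relation, with non-zero coefficients. So we can choose $w_j=\pm f(a_j)$, uniquely up to a common sign, with
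$$c_0w_0+c_2w_2=c_1w_1+c_3w_3,\qquad c_j>0.$$
This says that $w_0,\dots,w_3$ are consecutive vertices of a convex quadrilateral $F$. We fix the common sign so that they go counterclockwise. Then $F$ is a face of $\P$ with sides $s_j=[w_{j-1},w_j]\subset C_j$. Let $\beta_j$ be its exterior angle at $w_j$.

The faces of the net at $a_j$ are alternately triangles, with angle $\beta_j$, and quadrilaterals, with angle $\pi-\beta_j$. Their number is odd, say $2n_j+1$. So the angle of $Q$ at $a_j$ is $n_j\pi+\beta_j$ or $(n_j+1)\pi-\beta_j$, and the net determines both $n_j$ and the alternative.

\begin{prop}\label{face}
For each net, $Q\mapsto F$ is a bijection from the generic quadrilaterals with this net onto the convex quadrilaterals.
\end{prop}

\begin{proof}
Given another convex quadrilateral $F'$, the linear map $c_jw_j\mapsto c'_jw'_j$ induces a homeomorphism $g$ of $\S$ that preserves the orientation and takes great circles to great circles. Then $g\circ f$ is the developing map of a quadrilateral with the same net and the face $F'$.

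Suppose that two quadrilaterals have the same net and the same $F$. The rotations of the cuboctahedron act transitively on the directed edges with a triangle on the left. So the two maps from the cells of the net to the cells of $\P$ differ by such a rotation on one edge, and hence, face by face, everywhere. This rotation preserves each $C_j$, so it is the identity. Thus the two quadrilaterals are glued from the same faces in the same way.
\end{proof}

The next statement corresponds to \cite[Propositions 5.2 and 5.3]{G}.

\begin{prop}\label{convex}
Convex quadrilaterals with exterior angles $\beta_j\in(0,\pi)$ exist if and only if
\begin{equation}\label{ineq}
2\max\beta_j<\beta_0+\beta_1+\beta_2+\beta_3<2\pi,
\end{equation}
and then they form an open interval. At one end of it, the one of $s_2,s_4$ with the smaller sum of adjacent exterior angles shrinks to a point, and $F$ tends to a triangle. If the two sums are equal, both sides shrink and $F$ tends to a lune. At the other end the same holds for $s_1,s_3$.
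\end{prop}

\begin{proof}
The area $2\pi-\sum\beta_j$ of $F$ is positive, and is less than the area $2(\pi-\beta_i)$ of the lune containing $F$ with vertex $w_i$. This gives (\ref{ineq}).

Let $e$ be the angle of the lune between $C_1$ and $C_3$ that contains $F$. We obtain $F$ by cutting off from the two tips of this lune disjoint triangles $\Delta_2$ and $\Delta_4$, with angles $(\beta_1,\beta_2,e)$ and $(\beta_3,\beta_0,e)$. Thus $e$ determines $F$. A convex triangle with angles $(\beta,\beta',e)$ exists if and only if
\begin{equation}\label{tri}
|\pi-\beta-\beta'|<e<\pi-|\beta-\beta'|.
\end{equation}
The sides $t,t'$ of the two triangles on $C_1$ satisfy
$$\cos t=\frac{\cos\beta_2+\cos\beta_1\cos e}{\sin\beta_1\sin e},\qquad
\cos t'=\frac{\cos\beta_3+\cos\beta_0\cos e}{\sin\beta_0\sin e}.$$
The triangles are disjoint exactly when $t+t'<\pi$, that is, $\cos t+\cos t'>0$, and the same holds on $C_3$. These two conditions are linear inequalities in $\cos e$. So the admissible values of $e$ form an open interval, possibly empty.

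Assume (\ref{ineq}) and, say, $\beta_1+\beta_2\le\beta_3+\beta_0$. Put $e_0=\pi-\beta_1-\beta_2>0$. Then (\ref{tri}) requires $e>e_0$, and holds for both triangles when $e$ is slightly greater than $e_0$. As $e\downarrow e_0$, the triangle $\Delta_2$ shrinks to a point. The triangle $\Delta_4$ does so if the two sums are equal, and otherwise tends to a non-degenerate triangle. Hence they are disjoint for $e$ near $e_0$, and $e_0$ is an end of the interval with the stated limit. By symmetry there is an end where $s_1$ or $s_3$ shrinks. It is the other end, since these sides do not shrink at $e_0$.
\end{proof}

\begin{thm}
The generic quadrilaterals with given angles $\alpha_j$ form finitely many open curves. There is one curve for each net such that $n_j=\lfloor\alpha_j/\pi\rfloor$ and the corresponding $\beta_j\in(0,\pi)$ satisfy {\rm(\ref{ineq})}.
\end{thm}

\begin{proof}
By Propositions \ref{face} and \ref{convex}, only finiteness remains. Realize all nets with the given $n_j$ over one fixed $\P$. By the Gauss--Bonnet formula the areas are less than $\pi(2+\sum n_j)$, so the number of faces is bounded.
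\end{proof}

\subsection{Limits at the ends}
Consider an end of a curve, say the end $e\downarrow e_0$ where $s_2$ shrinks. Choose a stereographic coordinate $z$ in which $C_1$ is the real line and $C_1\cap C_3=\{0,\infty\}$. The limit of $C_2$ passes through $0$ and $\infty$. We call the end {\sl quadruple} if the limit of $C_4$ does too, which is the case of equal sums, and {\sl triple} otherwise.

At a quadruple end put $\delta=1$. At a triple end fix $\delta<1$ so small that the limit of $C_4$ misses the disks $|z|\le\delta$ and $|z|\ge1/\delta$. Let $E$ be the union of the circles $|z|=\delta^{\pm1}$. Near the end, $E$ is transversal to the $C_j$ and avoids the images of the corners. So $f^{-1}(E)$ is a system of disjoint arcs and closed curves of constant topological type. At a triple end $E$ surrounds the two shrinking faces $\pm\Delta_2$, and this system can be read from the net.

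\begin{thm}
If an arc of $f^{-1}(E)$ joins opposite sides, then the conformal modulus of $Q$ tends to $0$ or $\infty$. Otherwise, at a triple end, $Q$ converges to a non-generic spherical quadrilateral. At a quadruple end it then converges, after linear-fractional transformations, to a quadrilateral with sides over four straight lines, which no such transformation makes spherical.
\end{thm}

\begin{proof}
Put $\varepsilon=\sqrt{e-e_0}$. Each of $\Delta_2,\Delta_4$ that shrinks has area $\varepsilon^2$, and its angles have positive limits, so its size is of order $\varepsilon$. Hence, for a large constant $R$, the annuli $R\varepsilon\le|z|^{\pm1}\le\delta$ contain no images of corners, and no circle $|z|=r$ in them is tangent to any $C_j$. Within each annulus, the preimages of these circles are therefore isotopic in $Q$ with its corners removed.

If an arc joins opposite sides, there is such an arc over every circle $|z|=r$ of one annulus. Its length in the metric $|dz|$ is at most $2\pi Nr$, where $N$ is the number of faces of the net. By the length--area inequality, the extremal distance between these two sides is at most $2\pi N/\log(\delta/(R\varepsilon))$, which tends to $0$.

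Suppose that there is no such arc. Then each component of $f^{-1}(E)$ cuts off a disk containing at most one corner. So one component $U$ of $Q\setminus f^{-1}(E)$ meets all four sides, and no other component meets two opposite sides.

At a triple end, let $B$ be the union of the disks $|z|^{\pm1}<\delta$. It misses $C_4$, so $U$ does not lie over $B$. At a quadruple end we may assume, replacing $z$ by $1/z$ if necessary, that $U$ lies over $|z|<1$. We pass to the coordinate $\zeta=z/\varepsilon$ and put $B=\{|\zeta|>R\}$. The two triangular faces of $\P$ at $0$ now converge to non-degenerate Euclidean triangles in vertical angles. So the $C_j$ converge to four lines, no three of which have a common finite point. We take $R$ so large that all their finite crossings lie in $|\zeta|<R$.

In both cases the limit circles have only transversal double points outside $B$. So the part of $Q$ not lying over $B$ converges cell by cell. By the isotopy above, a component of $f^{-1}(B)$ meets no sides other than two adjacent ones. These can be chosen so that their circles cross once in the corresponding disk of $B$, dividing it into four sectors. The component is glued from copies of these sectors along their radial sides, so all the copies have a common vertex. Thus it is a disk or a single sector, and it converges as well.

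The limits of the pieces form a quadrilateral with the same angles. At a quadruple end its four lines have only the point $\infty$ in common, whereas common points of great circles come in antipodal pairs.
\end{proof}

\begin{thebibliography}{99}

\bibitem{E} A. Eremenko, Metrics of constant positive curvature with conic singularities. A survey, arXiv:2103.13364.

\bibitem{EG0} A. Eremenko and A. Gabrielov, Rational functions with real critical points and the B. and M. Shapiro conjecture in real enumerative geometry, Ann. of Math. 155 (2002), 105--129.

\bibitem{EG} A. Eremenko and A. Gabrielov, Spherical rectangles, Arnold Math. J. 2 (2016), 463--486.

\bibitem{EGT1} A. Eremenko, A. Gabrielov and V. Tarasov, Metrics with four conic singularities and spherical quadrilaterals, Conform. Geom. Dyn. 20 (2016), 128--175.

\bibitem{EGT2} A. Eremenko, A. Gabrielov and V. Tarasov, Spherical quadrilaterals with three non-integer angles, J. Math. Phys. Anal. Geom. 12 (2016), 134--167.

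\bibitem{G} A. Gabrielov, Classification of generic spherical quadrilaterals, Arnold Math. J. 9 (2023), 151--203; arXiv:2008.07999.

\bibitem{I} W. Ihlenburg, \"Uber die geometrischen Eigenschaften der Kreisbogenvierecke, Nova Acta Leopoldina 92 (1909).

\bibitem{K} F. Klein, Ueber die Nullstellen der hypergeometrischen Reihe, Math. Ann. 37 (1890), 573--590.

\bibitem{Sch} A. Sch\"onflies, Ueber Kreisbogendreiecke und Kreisbogenvierecke, Math. Ann. 44 (1894), 105--124.

\bibitem{T} G. Tahar, Geometric decompositions of surfaces with spherical metric and conical singularities, arXiv:2007.03355.

\end{thebibliography}
\end{document}
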